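\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}

\title{Aztec Dragons and Lattices without a Gas Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hexagonal, square and dragon lattices have $3$, $4$ and $6$ zigzag directions, and their uniformly random tilings have no gas phase. This property accounts for the powers of $2$ and $3$ that count the tilings of Aztec diamonds and dragon regions. We prove that it is very rare. An isoradial periodic bipartite lattice without a gas phase has at most six directions, and its critical angles are vertices of a regular hexagon. Consequently, urban renewal on such a lattice produces no primes other than $2$ and $3$. For minimal lattices in general, we prove that there are at most $24$ directions and only finitely many sets of angles. We also construct an exceptional minimal lattice with eight directions.
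\end{abstract}

\section{Introduction}

A tiling of a region by pairs of adjacent cells is a perfect matching of the dual graph of the region. We work with dual graphs throughout, so a \emph{lattice} is a connected $\Z^2$-periodic bipartite graph in the plane. All edges have weight $1$.

On a few lattices, natural regions have remarkably simple numbers of tilings. The Aztec diamond of order $n$ has $2^{n(n+1)/2}$ tilings \cite{EKLP}. Propp's Aztec dragon \cite{Propp}, drawn on the tessellation by triangles, squares and hexagons, has $2^{n(n+1)}$, as shown by Wieland and by Ciucu \cite{Ciucu}. Lai extended the dragons to two families of six-sided regions. For the first family his formula is as follows.

\begin{thm}[Lai \cite{Lai}]
The dragon region $DR^{(1)}_{a,b,c}$ has
\[2^{(b-c+1)(2b-a-c)+(a-b)^2}\,3^{(a-b+c)(a-b+c-1)/2}\]
tilings.
\end{thm}

These tiling numbers can all be generated by urban renewal on the lattice \cite{Speyer,LM}. Analogues of Aztec diamonds on more general lattices are studied in \cite{BBG}. Four sides give the prime $2$, and six sides give $2$ and $3$. It is natural to ask whether the list continues, with more sides and more primes.

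What the square and dragon lattices share is that their spectral curves have genus zero. In the language of Kenyon, Okounkov and Sheffield \cite{KOS}, they have no gas phase. Kenyon and Okounkov \cite{KO} showed that the \emph{weights} of genus zero are the critical weights of Kenyon \cite{Ken}, and every minimal lattice carries such weights. Enumeration poses a different, Diophantine question: for which \emph{lattices} are the weights $1$ critical?

In this paper we determine the possible critical angles for isoradial lattices, and prove a finiteness theorem for all minimal lattices (Theorem \ref{main}). Among isoradial lattices the list stops at the angles of the dragon lattice. The proof combines a path-counting argument, a maximum principle, Euler's formula, and reduction modulo primes. In Section 5 we deduce the statement about $2$ and $3$, and construct a non-isoradial lattice with eight directions. Some lattices with a gas phase also have perfect-power formulas, for example those of the fortresses and dungeons \cite{Ciucu,CL}. We do not classify those.

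\section{Gas-free lattices}

A \emph{zigzag} is a path that turns maximally left at white vertices and maximally right at black ones. Each edge lies on two zigzags. A lattice is \emph{minimal} if no zigzag is closed or uses an edge twice, and no two zigzags pass through two edges in the same order. It is \emph{isoradial} if, moreover, two zigzags share at most one edge \cite{KS}. We contract vertices of degree $2$, so all degrees are at least $3$.

The \emph{directions} of a minimal lattice are the homology classes of its zigzags on the torus. They correspond to the sides of the Newton polygon \cite{GK}. The zigzags through a vertex have distinct directions, and these occur around the vertex in their natural cyclic order \cite[Proposition 4.4]{IU}. We call the lattice \emph{gas-free} if its spectral curve has geometric genus zero. By \cite{KOS}, this says that its uniform dimer model has no gas phase.

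For $a,b\in\PP^1(\R)$ put $\lambda(a,b)=|a-b|$, with $\lambda(a,\infty)=1$. The next lemma is the criterion of \cite{KO} in the form we need; compare \cite{Fock,BCT2}. We include a proof in Section 3.

\begin{lem}\label{labels}
The directions of a gas-free minimal lattice can be given distinct \emph{labels} in $\PP^1(\R)$, in the same cyclic order, with the following property. Put $\lambda_e=\lambda(a,b)$, where $a,b$ are the labels of the zigzags through the edge $e$. Then the alternating product of the $\lambda_e$ around each face is $1$.
\end{lem}

This property is invariant under M\"obius transformations, so we may change the coordinate on $\PP^1(\R)$ freely. Viewed on the unit circle, the labels are Kenyon's angles. The vertices of a regular hexagon correspond to
\[\HH=\{-3,-1,0,1,3,\infty\}.\]

\begin{thm}\label{main}
Let $G$ be a gas-free minimal lattice, and let $L$ be its set of labels.

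(a) $G$ has at most $24$ directions. Up to M\"obius transformations, $L$ belongs to a finite list of subsets of $\PP^1(\Q)$ that does not depend on $G$.

(b) If $G$ is isoradial, then $L\subseteq\HH$ in a suitable coordinate. In particular, $G$ has at most $6$ directions.
\end{thm}

Part (b) is sharp. Draw the dragon tessellation with $1\times\sqrt3$ rectangles in place of its squares. All cells then have circumradius $1$, and each face of the dual graph has weights $1,1,\sqrt3,\sqrt3$ in cyclic order. So the dragon lattice is gas-free with $L=\HH$.

\section{Local relations for the labels}

\begin{proof}[Proof of Lemma \ref{labels}]
Let $K(z,w)$ be the Kasteleyn matrix and $P=\det K$. For all positive periodic weights, $P=0$ is a Harnack curve \cite{KOS,KO,MR}. It is irreducible, it is at most two-to-one over its amoeba, and its singular points in $(\mathbb C^*)^2$ are isolated real nodes. Its points at infinity lie on one real oval, in the cyclic order of the sides of the Newton polygon.

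Fix a side. In suitable monomial coordinates, $P$ is a monomial times
\[c\prod_{s=1}^{\ell}(x-x_s)+O(y).\]
Here $s$ runs over the zigzags of that direction on the torus, $|x_s|$ is the alternating product of the weights along $s$, and all $x_s$ have the same sign \cite{GK,KO}. For the weights $1$, the $x_s$ have a common value $x_0$. The two-to-one property forces the curve to meet $x=x_0$ with multiplicity one at $(x_0,0)$. So $x-x_0$ is a local coordinate there, and $y$ vanishes to order $\ell$. The normalization of the curve is $\PP^1$, with coordinate $u$. We take this point as the label of the direction.

Let $P_e$ be the derivative of $P$ with respect to the weight of $e$. It vanishes at every node, since otherwise a small change of this weight would remove the node without creating an oval, contrary to the Harnack property. Hence $\omega_e=P_e\,dz/(zw\,\partial_wP)$ can have poles only at the labels. The local expression for $P$ shows that it has simple poles at the two labels $a,b$ of $e$ and no others. The forms $\omega_e$ at a vertex sum to zero, so all their residues have the same absolute value. Thus, up to a common constant,
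\[\omega_e=\pm\frac{(a-b)\,du}{(u-a)(u-b)}.\]
The adjugate of $K$ has rank one on the curve, so the alternating product of the $\omega_e$ around a face is $\pm1$. The lemma follows.
\end{proof}

Until the end of Section 4, $G$ is a gas-free minimal lattice. By Lemma \ref{labels}, there is a positive function $g$ on its vertices with
\begin{equation}\label{gauge}
\lambda_{BW}=g(B)g(W)\qquad\text{for every edge }BW.
\end{equation}
Translation by $h\in\Z^2$ multiplies $g$ on white vertices by $\chi(h)$, for some character $\chi$.

Each edge has an \emph{arc} $(a,b)$, which runs in the positive sense from one of its labels to the other. The arcs at a vertex tile $\PP^1(\R)$, and we describe a vertex by listing its labels. The arcs around a face of length $2k$, or \emph{$2k$-face}, follow one another and wind at most $k-1$ times. On the torus the winding numbers sum to $V=E-F=\sum(k-1)$, so each is exactly $k-1$.

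Call two labels \emph{opposite} if their directions are opposite. A zigzag with label $a$ crosses every zigzag whose label is neither $a$ nor opposite to $a$. In particular, \emph{any two distinct labels that are not opposite are the labels of an edge}.

Put $s_n=(n+1)/n$ and $\Sigma=\{1\}\cup\{s_n^{\pm1}:n\ge1\}$. We say that $s_n^{\pm1}$ has \emph{index} $n$. Note that $\Sigma\subset[\frac12,2]$, and that
\begin{equation}\label{two}
x,y\in\Sigma,\ xy>2\quad\Longrightarrow\quad \{x,y\}=\{2,s_n\}\ \text{ or }\ x=y=\tfrac32 .
\end{equation}

\begin{lem}\label{edge}
Let $e$ have arc $(i,j)$, and let $l\ne i,j$ be a label at one end of $e$. In the coordinate with $(i,j,l)=(0,1,\infty)$, all finite labels at the other end are integers.
\end{lem}

\begin{proof}
Write $e=BW$. By symmetry, let $l$ be a label at the white end $W$. The zigzags labelled $\infty$ are disjoint and parallel, and cut the plane into strips. Along each of them, the remaining edges leave white vertices on one side and black vertices on the other.

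Consider the strip containing $e$. Its interior edges meet one boundary zigzag only in white vertices, among them $W$, and meet the other only in black vertices. Since $\lambda=1$ along the first zigzag, we may normalize $g$ to be $1$ on all its white vertices. Then $g$ is periodic along the strip, so it takes finitely many values there.

Let $W'$ be a white vertex inside the strip. One edge $W'B'$ has $\infty$ in the interior of its arc, and $B'$ is also inside the strip. The value of $\lambda$ on this edge is the sum of its values on the other edges at $B'$. By \eqref{gauge}, $g(W')$ is the sum of $g$ over the other neighbours of $B'$, of which there are at least two. By induction on its value, $g(W')$ is an integer.

Finally, $g(B)=\lambda_e=1$. So consecutive finite labels at $B$ differ by integers.
\end{proof}

For four consecutive labels $p,i,j,q$ around a vertex or a face, consider the cross-ratio
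\[\frac{\lambda(p,j)\lambda(i,q)}{\lambda(p,i)\lambda(j,q)} .\]
We attach it to the edge with arc $(i,j)$, and call it $\rho$ for a vertex and $\eta$ for a face. So each edge has two values $\rho,\rho'$ and two values $\eta,\eta'$.

Take $(i,j)=(\infty,0)$. Let the other labels at the two ends range from $k$ to $k'$ and from $l$ to $l'$, where $0<k\le k'$ and $0<l\le l'$. Then $\rho=k'/k$, $\rho'=l'/l$, $\eta=k'/l$ and $\eta'=l'/k$. In this coordinate, Lemma \ref{edge} says that the ratio of a positive finite label at one end to one at the other end lies in $\Sigma$. Using \eqref{two} and $\frac94=2s_8$, we get
\begin{equation}\label{basic}
\rho\rho'=\eta\eta',\qquad \eta,\eta'\in\Sigma,\qquad 1\le\rho\le4,\qquad \rho>2\ \Rightarrow\ \rho=2s_n\text{ for some }n.
\end{equation}
In particular, $\rho>3$ implies $\rho=4$. The value $\rho=1$ occurs exactly at trivalent vertices. If $\rho=4$, then the other end is trivalent and $\eta=\eta'=2$.

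We now list the possible vertices and faces. The computations resemble those for Conway--Coxeter friezes \cite{CC}.

\begin{lem}\label{vertices}
The cyclic sequence of values $\rho$ at a vertex of degree $4$ is $(2,2,2,2)$ or $(2s_n,2/s_{n+1},2s_n,2/s_{n+1})$. A vertex of larger degree either has two consecutive values $4$ and all values in $\{2,\frac{12}5,\frac83,3,4\}$, or appears in the following table.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\text{type}&\text{values of }\rho&\text{labels (where needed)}\\\hline
P_1&(4,2,3,3,2)&0,1,2,3,\infty\\
P_2&(3,\frac52,\frac52,3,\frac94)&\\
P_3&(4,\frac{16}9,4,\frac73,\frac73)&\\
H_1&(3,3,3,3,3,3)&\HH\\
H_2&(4,\frac83,\frac83,4,\frac83,\frac83)&\pm1,\pm3,\pm9\\
H_3&(4,3,\frac{12}5,4,3,\frac{12}5)&\\
Z&(4,\frac83,4,\frac83,4,3,3)&\pm1,\pm3,\pm9,\infty
\end{array}\]
\end{lem}

\begin{proof}
In degree $4$, the reciprocals of consecutive values sum to $1$, and \eqref{basic} gives the claim. Let the degree be at least $5$. We consider the gaps between consecutive finite labels. A gap $t$ lying between gaps $s$ and $s'$ has $\rho=(1+t/s)(1+t/s')$.

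\medskip
\emph{Case 1: all $\rho\le3$.} Suppose the degree is at least $6$. Put one label at $\infty$, and let $x_r$ be the ratio of the $(r+1)$st gap to the $r$th. The first three gaps have
\[\rho=1+1/x_1,\qquad (1+x_1)(1+1/x_2),\qquad (1+x_2)(1+1/x_3).\]
Hence $x_1\ge\frac12$, $x_2\ge1$ and $x_3\ge2$. The fourth gap has $\rho\ge1+x_3$, with equality only if it is the last. So the gaps are proportional to $2,1,1,2$, which is $H_1$.

In degree $5$ one has $\rho_r=(\rho_{r+2}-1)(\rho_{r+3}-1)$. Write this as $1+c=c'c''$ for the largest value $1+c$. Then $c^2\ge 1+c$, so $c\in\{\frac53,2\}$ and $c',c''\in\{\frac32,\frac53,2\}$. The only solution is $c=2$, $\{c',c''\}=\{2,\frac32\}$. Two consecutive values determine the rest, and we get $P_2$.

\medskip
\emph{Case 2: some $\rho=4$.} Apply Lemma \ref{edge} to this edge. All gaps are integers, and the edge is the middle one of three consecutive unit gaps. Extend these to a maximal run of $q\ge3$ unit gaps. If the run is followed by two gaps $t,t'$, then $(1+t)(1+t/t')>3$. This value must be $4$, so $(t,t')=(2,6)$. A third gap would give $\rho>4$ on the gap $6$. Thus each end of the run is followed by nothing, by one gap, or by the gaps $2,6$. Let $a\le b$ be the outermost gaps, let $M$ be the distance between them, and put $S=a+M+b$.

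Suppose $\infty$ is a label. An outermost gap $t$ next to a gap $s$ has $\rho=1+t/s$, so $a,b\in\{1,2,3,6\}$. One edge at $\infty$ has $\rho=S/a$, so $S=4a$ or $S\le3a$. With exponents denoting repetition, the possible gap sequences are
\[1^3,\quad 1^4,\quad 2\,1^4\,2,\quad 2\,1^3\,3,\quad 3\,1^3\,3,\quad 3\,1^6\,3,\quad 6\,2\,1^8\,2\,6 .\]
The first is $P_1$, and the fourth and fifth are $Z$. The others have two consecutive $4$'s and values as stated.

Suppose $\infty$ is not a label. The arc through $\infty$ has $\rho=(1+M/a)(1+M/b)\le4$. If $a=1$, this forces the gaps $1,1,1,6$, which is $P_3$. Let $a\ge2$, and note that $ab\ge M^2$. This prevents both ends from being $2,6$. If just one is, then $M\ge5$ and the other outermost gap $t$ is at least $5$. That gap has $\rho=(1+t)(M+6)/(M+6+t)>4$, which is impossible. So $M=q$, and the gaps $a$ and $b$ have
\[\rho_a=(1+a)(q+b)/S,\qquad \rho_b=(1+b)(q+a)/S.\]
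If $\rho_b=4$, then $(b-3)(q+a-4)=12$, so $(q,a,b)$ is one of
\[(3,2,15),\ (3,3,9),\ (4,2,9),\ (3,4,7),\ (4,3,7),\ (3,5,6),\ (4,4,6),\ (5,5,5).\]
Then $\rho_a=\frac{27}{10},\frac{16}5,\frac{13}5,\frac{25}7,\frac{22}7,\frac{27}7,\frac{25}7,4$, respectively. Only the last is allowed, and it gives the values $(4,4,4,\frac{12}5,4,4,4,\frac{12}5)$. If $\rho_b\le3$, then $(b-2)(q+a-3)\le6$, so $(q,a,b)$ is $(3,3,3)$, $(3,2,5)$ or $(3,3,4)$. The first two are $H_2$ and $H_3$. The third has the forbidden value $\frac72$.
\end{proof}

\begin{lem}\label{faces}
Every face has length $4$, $6$ or $8$.

(a) In a $4$-face, all $\eta=2$.

(b) In a $6$-face, opposite values sum to $2$. So $1/s_n$ is opposite to $s_{n+1}$, and $\eta\le\frac32$. If $s_a$ and $s_b$ both occur, where $a<b$, then $\frac{b-a}{ab-1}$ or $\frac{b+a}{ab+1}$ is a unit fraction. The values next to $\frac32$ lie in $\{1,\frac65,\frac43,\frac32\}$.

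(c) In an $8$-face, all $\eta\le\frac78$.
\end{lem}

\begin{proof}
Lift the successive labels of a $2k$-face to vectors $v_t\in\R^2$, $t\in\Z$, with $\det(v_t,v_{t+1})=1$. The alternating product is $1$ and the winding number is $k-1$, so $v_{t+2k}=(-1)^{k-1}v_t$. We have $v_{t-1}+v_{t+1}=c_tv_t$ with $c_t>0$, and
\[\eta_t=c_tc_{t+1},\qquad y_t:=\eta_t-1=\det(v_{t-1},v_{t+2}).\]
In particular, over one period,
\begin{equation}\label{oddeven}
\prod_{t\text{ odd}}\eta_t=\prod_{t\text{ even}}\eta_t .
\end{equation}

For $k=2$ we get $y_t=1$. For $k=3$ we get $y_{t+3}=-y_t$, and \eqref{oddeven} becomes $y_1+y_3+y_5+y_1y_3y_5=0$. Each $|y_t|$ is $0$ or a unit fraction, which gives the condition on $a,b$. If $y_1=\frac12$, then $\{y_3,y_5\}$ is $\{0,-\frac12\}$ or $\{-\frac13,-\frac15\}$. This proves (a) and (b).

For $k=4$, the identity $\det(v_0,v_5)=\det(v_5,v_8)$ reads $c_6c_7+c_1c_4=1+y_1y_3$. Likewise $c_2c_3+c_5c_8=1+y_5y_7$. The inequality of arithmetic and geometric means gives
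\[F(\eta_1,\eta_3)F(\eta_5,\eta_7)\ge1,\qquad\text{where } F(u,v)=\frac{(1+(1-u)(1-v))^2}{4uv}.\]
On $[\frac12,2]^2$ we have $F\le\frac12$ for $v\ge1$, and $F\le(3-v)^2/(8v)$ for $v\le1$. So $F\le\frac{25}{16}$ always, and $F<\frac{16}{25}$ when $v\ge\frac89$. By symmetry this proves (c).

Suppose $k\ge5$, and put $\phi_s=(-1)^{s-1}\det(v_0,v_{2s})$. The angle from $v_0$ to $v_{2s}$ is $s\pi-\delta_s$, where $0=\delta_0<\dots<\delta_k=\pi$. So $\phi_1,\dots,\phi_4>0$ and $\phi_0,\phi_5\ge0$. The numbers $d_s=(\phi_{s+1}-\phi_s)/c_{2s+1}$ satisfy $d_{s-1}-d_s=c_{2s}\phi_s$. Since $c_1c_2\ge\frac12$, we have $d_1\le(1/c_1-c_2)\phi_1\le c_2\phi_1$. If $d_2\ge0$, then $d_1>0$ and
\[d_1\ge c_4\phi_2=c_4(\phi_1+c_3d_1)\ge(c_4/c_2+c_3c_4)d_1 .\]
With $r_t=1/\eta_t$, this says $r_3-r_2\ge1$. If $d_2\le0$, the mirror argument gives $r_7-r_6\le-1$.

This alternative holds for all $2k$ starting points. By counting, each of the $2k$ steps $r_{t+1}-r_t$ has absolute value at least $1$. Since $r_t\in[\frac12,2]$, the steps alternate in sign. This contradicts \eqref{oddeven}.
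\end{proof}

Call $2/\rho$, $2/\rho'$, $\eta$, $\eta'$ the four \emph{factors} of an edge. Each belongs to an incident vertex or face. By the last two lemmas, \emph{the factors lie in $\Sigma$, and their product is $4$}. Moreover,
\begin{equation}\label{climb}
\text{a vertex of degree $4$ or a $6$-face with a factor $1/s_n$ also has a factor $s_{n+1}$.}
\end{equation}
All other vertices and faces have only factors of index at most $8$. A vertex with a value $\rho=\frac43$ has the values $(4,\frac43,4,\frac43)$, and we call it a \emph{rectangle}. All faces at a rectangle are $4$-faces. No value $\rho$ lies strictly between $1$ and $\frac43$.

A \emph{corner} is a pair of consecutive edges at a vertex. It has three labels.

\begin{lem}\label{reduce}
Let $p$ be a prime at which all $\rho$ and $\eta$ are units. Choose a coordinate in which the labels of some corner are rational and distinct in $\PP^1(\mathbb F_p)$. Then all labels are rational, and two distinct labels that are congruent modulo $p$ are opposite.
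\end{lem}

\begin{proof}
Pass from a corner to the next one around a vertex or a face. Two labels are kept, and the third is determined by a cross-ratio that is a rational $p$-adic unit. So the new labels are again rational and distinct modulo $p$. Every corner can be reached in this way. Hence the two labels of an edge are never congruent.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Part (a)}

Let $n$ be the largest index of a factor, which exists by periodicity. We claim that $n\le9$.

Suppose $n\ge10$. By \eqref{climb}, $1/s_n$ does not occur, so some edge has a factor $s_n$. Its other three factors have product $4n/(n+1)>(\frac32)^3$, so one of them is $2$. The remaining two have product $2n/(n+1)>(\frac43)^2$. Neither is $2$, since the other would be $1/s_n$. So one is $\frac32$, and the last is $4n/(3n+3)$, which lies strictly between $\frac65$ and $\frac43$. Therefore $n=15$, and the factors are $\frac{16}{15},2,\frac32,\frac54$.

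The factor $\frac32$ cannot belong to a vertex, since an edge at a rectangle has two factors $2$. So it belongs to a $6$-face $f$. Suppose $\frac{16}{15}$ belongs to a vertex. The next edge of $f$ at that vertex has a factor $\frac{14}{15}$. Its other factors have product $\frac{30}7$, so they are $2,2,\frac{15}{14}$ by \eqref{two}. Then $f$ contains $s_2$ and $s_{14}$, contrary to Lemma \ref{faces}(b).

Hence $\frac{16}{15}$ belongs to the other face $f'$, and $\frac54$ belongs to a vertex. The next edge of $f'$ at that vertex has $\rho=\frac83$, and so $\eta\ge\frac43$. Then $f'$ contains $s_{15}$ together with $s_2$ or $s_3$, again contrary to Lemma \ref{faces}(b). This proves the claim.

Thus Lemma \ref{reduce} applies with $p=11$. Each of the $12$ points of $\PP^1(\mathbb F_{11})$ receives at most two labels, so $|L|\le24$. (This is the pigeonhole argument used for exceptional units in \cite{Len}.) Finally, normalize one corner to $0,1,\infty$ and visit all the corners. Each new label is determined by three earlier ones and a cross-ratio from a fixed finite set. So there are finitely many possibilities for $L$. \qed

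\subsection*{Part (b)}

Now let $G$ be isoradial. The two zigzags of an edge cross only there, so the orientation of this crossing is that of their directions. Hence, measured in directions, every arc spans an angle less than $\pi$. In particular, opposite labels never form an edge, and \emph{complementary arcs $(a,b)$ and $(b,a)$ never both occur}.

It follows that two opposite vertices of a $4$-face cannot both be trivalent. Therefore
\begin{equation}\label{nextto4}
\text{at any vertex, an edge next to one with $\rho=4$ does not lead to a trivalent vertex.}
\end{equation}
So no vertex has two consecutive values $4$.

We first rule out two label sets,
\[\EE_6=\{0,\infty,\pm1,\pm2\},\qquad \EE_8=\{0,\infty,\pm1,\pm2,\pm4\}.\]

\begin{lem}\label{exclude}
We cannot have $L=\EE_6$ with $-1$ opposite to $2$, or $L=\EE_8$ with $-1$ opposite to $4$.
\end{lem}

\begin{proof}
We first show that $0$ and $\infty$ would be opposite. Let $n_a\in\Z^2$ be the sum of the classes of the zigzags labelled $a$ on the torus, so that $\sum_a n_a=0$. Take the alternating product of \eqref{gauge} along one period of a zigzag with label $a$ and class $h$. With a suitable sign for the intersection form, this gives $\prod_{b\ne a}\lambda(a,b)^{\langle h,n_b\rangle}=\chi(h)$. So for each prime $p$ there is a vector $c$ with
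\[\Big\langle n_a,\ \sum_{b\ne a}v_p(\lambda(a,b))\,n_b-c\Big\rangle=0\qquad\text{for all }a\in L.\]

For $\EE_6$ take $p=2$, and put $w=n_2+n_{-2}$. The equations for $a=\pm1$ give $c=n_1+n_{-1}\ne0$. Those for $a=\pm2$ give $c=n_0+2w$. The equation for $a=0$ then gives $\langle n_0,w\rangle=0$, so $\langle n_0,c\rangle=0$. Since also $\langle n_\infty,c\rangle=0$, the labels $0$ and $\infty$ are opposite.

For $\EE_8$ take $p=3$. Here $\langle n_0,c\rangle=\langle n_\infty,c\rangle=0$, which suffices if $c\ne0$. If $c=0$, the other equations give $n_1+n_{-2}+n_4=n_{-1}+n_2+n_{-4}=0$, and so $n_0+n_\infty=0$.

In both cases $-1$ and $1$ form an edge. Its arc avoids the label opposite to $-1$, so the arc is $(-1,1)$. The map $x\mapsto(x-1)/(x+1)$ sends the labels outside this arc into $\{\frac13,\frac35,1,\frac53,3\}$. No two distinct numbers in this set have their ratio in $\Sigma$. So both ends of the edge are trivalent, with the same third label $k$, and $\eta=\eta'=1$.

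An adjacent face is therefore a $6$-face with labels $(k,-1,1,k,a,b)$. Send $k$ to $\infty$. The alternating product shows that $(a,b)$ is then a translate of $(-1,1)$. Since $\frac12\le\eta\le\frac32$, the shift is at most half the length of the interval. If the shift is not zero, one of $a,b$ lies between $-1$ and $1$, and so equals $0$. Then $0$ and $k$ form an edge, so $k\ne\infty$. By symmetry $k=2$ or $4$, and the other of $a,b$ is $\frac87$ or $\frac{32}{23}$. Neither is a label.

So the opposite edge of the face again has arc $(-1,1)$. Repeating the argument in both directions gives an infinite row of such faces. It is bounded by a zigzag labelled $k$ that meets only the labels $\pm1$. This is impossible, since $|L|\ge6$.
\end{proof}

The rest of the proof has four steps.

\medskip
\emph{Step 1: Euler's formula.} For an edge, vertex or face, let $\varepsilon$ be the number of its factors greater than $1$ minus the number less than $1$. The four factors of an edge are at most $2$ and have product $4$, so every edge has $\varepsilon\ge2$. Call the edge \emph{tight} if $\varepsilon=2$. By \eqref{two}, the factors of a tight edge are
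\begin{equation}\label{tight}
(2,2,1,1),\qquad(2,2,s_n,1/s_n),\qquad\text{or}\qquad(2,\tfrac32,\tfrac32,\tfrac89).
\end{equation}

By Lemma \ref{vertices}, a vertex of degree $d$ has $\varepsilon=12-3d$, except that $P_2$ has $2$ less and $Z$ has $2$ more. By Lemma \ref{faces}, a $2k$-face has $\varepsilon=12-4k$, except that an $8$-face has $4$ less. On the torus $\sum(12-3d)+\sum(12-4k)=2E$. Hence
\begin{equation}\label{euler}
\sum_e(\varepsilon(e)-2)=2\,\#Z-2\,\#P_2-4\,\#\{8\text{-faces}\}.
\end{equation}

Consider a vertex of type $Z$, with labels $\pm1,\pm3,\pm9,\infty$. Its edges $(-1,1)$ and $(3,9)$ have $\rho=4$, and lead to vertices $(-1,1,\infty)$ and $(-3,3,9)$. Its edge $(1,3)$ lies between two $4$-faces, and leads to a vertex $W=(-3,1,3,\infty)$. The edges $(3,\infty)$ and $(-3,1)$ have $\rho=3$ at $W$, so each leads to a trivalent vertex or a rectangle.

A rectangle across $(3,\infty)$ would be $(-1,0,3,\infty)$. It would have a neighbour $(-3,0,3)$, and the arcs $(3,-3)$ and $(-3,3)$ would both occur. A rectangle across $(-3,1)$ would be $(-3,1,5,9)$. It would have a neighbour $(1,5,\infty)$, and the arcs $(\infty,1)$ and $(1,\infty)$ would both occur. So both edges lead to trivalent vertices.

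Let $e^*$ be the fourth edge $(\infty,-3)$ at $W$. By \eqref{basic}, each face at $e^*$ has $\eta=\frac32$ on an edge next to $e^*$. By Lemma \ref{faces}(b), the values $\eta,\eta'$ of $e^*$ lie in $\{1,\frac65,\frac43,\frac32\}$. Their product is $\frac32\rho'$, and the other end of $e^*$ is not a rectangle. So $\rho'$ is $1$ or $\frac32$, and the factors of $e^*$ are
\begin{equation}\label{special}
(\tfrac43,2,\tfrac32,1)\qquad\text{or}\qquad(\tfrac43,\tfrac43,\tfrac32,\tfrac32).
\end{equation}
In both cases, $\varepsilon(e^*)-2$ is the number of ends of $e^*$ with $\rho=\frac32$.

By its symmetry $x\mapsto-x$, each vertex of type $Z$ gives two pairs $(W,e^*)$, and all these pairs are distinct. So the edges $e^*$ contribute at least $2\,\#Z$ to the left side of \eqref{euler}. We conclude that there are no vertices $P_2$ and no $8$-faces, and that all edges other than the $e^*$ are tight.

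\medskip
\emph{Step 2: all indices are at most $3$.} First suppose that there is a vertex $H_3$. Its consecutive edges with $\rho=3$ and $\rho=\frac{12}5$ both have $\rho'\ge\frac43$, by \eqref{nextto4}. Then $\rho\rho'>3$, so all faces at these edges are $4$-faces. The edges lead to a rectangle and to a vertex $W$ with values $(\frac52,\frac53,\frac52,\frac53)$.

The fourth vertex $U$ of the face between them is joined to the rectangle by an edge with $\rho=4$, so it is trivalent. Hence the other face at $WU$ has $\eta=\frac54$. The next edge of that face at $W$ has the factor $\frac65$ from $W$. It is therefore tight, and the face has $\eta=\frac56$ there. So the face contains $s_4$ and $s_6$, contrary to Lemma \ref{faces}(b). Thus $H_3$ does not occur.

A factor $1/s_n$ with $n\ge4$ now belongs to a vertex of degree $4$, a $6$-face, or a vertex $P_3$. In each case there is a factor $s_{n'}$ with $n'>n$. On the other hand, by \eqref{tight} and \eqref{special}, a factor $s_n$ with $n\ge4$ comes with a factor $1/s_n$. Since the indices are bounded, all of them are at most $3$.

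Call a coordinate \emph{admissible} if some corner has rational labels that are distinct modulo every prime $p\ge5$. We use only such coordinates below. By Lemma \ref{reduce},
\begin{equation}\label{five}
\text{distinct labels that are congruent modulo a prime $p\ge5$ are opposite.}
\end{equation}

\medskip
\emph{Step 3: label sets containing $\HH$.} We claim that if $\HH\subseteq L$, then
\begin{equation}\label{omega}
L\subseteq\HH\cup\Omega,\qquad\Omega=\{\pm\tfrac13,\pm\tfrac35,\pm\tfrac32,\pm2,\pm5,\pm9\}.
\end{equation}
The symmetry group of $\HH$ is generated by the maps $-x$, $3/x$ and $(x+3)/(x-1)$. It preserves admissibility, and $\Omega$ is the orbit of $5$.

Since $\HH$ fills $\PP^1(\mathbb F_5)$, any further label $x$ is opposite to a point of $\HH$. By symmetry, let that point be $0$. By \eqref{five}, the numbers $x\pm1$ and $x\pm3$ are units of $\Z[\frac16]$. By the classical theorem of Levi ben Gerson, the only coprime solutions of $a+b=c$ in positive integers composed of $2$ and $3$ are $1+1=2$, $1+2=3$, $1+3=4$ and $1+8=9$. Hence both $|x|$ and $|x|/3$ lie in
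\[\{0,\tfrac13,\tfrac12,\tfrac79,\tfrac54,\tfrac53,2,3,5,7,17\}.\]
So $x=\pm5$, which proves \eqref{omega}.

Next,
\begin{equation}\label{nine}
L\text{ does not contain }\HH\cup\{\pm9\}.
\end{equation}
Indeed, this set is $\HH\cup3\HH$. Since $\Omega\cap3\Omega$ is empty, \eqref{omega} shows that it would be all of $L$. The map $2(x-3)/(x+3)$ takes it to $\EE_8$, where $-1\equiv4\pmod5$. This contradicts Lemma \ref{exclude}.

A vertex $H_2$ with labels $\pm1,\pm3,\pm9$ has trivalent neighbours carrying the labels $\infty$ and $0$. At a vertex $Z$, the edge $(9,\infty)$ leads to a rectangle by \eqref{nextto4}, and this rectangle is $(-3,0,9,\infty)$. Both contradict \eqref{nine}. So $H_2$ and $Z$ do not occur, and all edges are tight. The last argument of Step 2 now works for $n=3$ as well, so all indices are at most $2$. By \eqref{tight} and \eqref{climb}, each edge either has only powers of $2$ as factors, or has $\rho=3$ at a vertex $P_1$ or $H_1$.

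\medskip
\emph{Step 4: the prime $3$.} Let $\Delta=a+3^t\Z_3$ be a $3$-adic disc.

\smallskip
\noindent\textbf{Claim.} \emph{Suppose that some edge has both labels in $\Delta$ and some edge has neither. Then $L$ contains six labels that form $\HH$ in an admissible coordinate, and exactly three of them lie in $\Delta$.}

\smallskip
Colour a corner red if at least two of its labels lie in $\Delta$, and blue otherwise. Call an edge \emph{mixed} if its four corners do not all have one colour. A mixed edge has exactly one label in $\Delta$, and one of its factors is not a $3$-adic unit. So it has $\rho=3$ at a vertex $V$ of type $P_1$ or $H_1$.

Choose the coordinate so that the edge has labels $\infty,0$, and $V$ has labels $0,1,2,3,\infty$ and possibly $\frac32$. By Lemma \ref{edge}, the remaining labels at the other end lie in $\{\frac32,2\}$. Since the edge is mixed, $\Delta$ separates $\{0,\frac32,3\}$ from $\{1,2,\infty\}$. The map $2x-3$ takes these six points to $\HH$, so we are done if $\frac32\in L$.

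Otherwise, the edges $(\infty,0)$ and $(3,\infty)$ of $V$ lead to the trivalent vertices $(0,2,\infty)$ and $(1,3,\infty)$. On each of these two edges, the corner $(3,\infty,0)$ of $V$ is the only one of its colour. If this happens at every mixed edge, change the colours of all such corners. Then no edge is mixed, so all corners have the same colour. But the two edges in the hypothesis were not affected, and one is red while the other is blue. This proves the Claim.

\medskip
There are now two cases.

\smallskip
\emph{Case 1: $\HH\subseteq L$ in some admissible coordinate.} Suppose $L\ne\HH$. By \eqref{omega} and symmetry, we may assume $9\in L$. By \eqref{five}, $9$ is opposite to $-1$, so $0$ and $9$ form an edge. Two of the labels $\pm1,\infty$ also form an edge. By the Claim, $L$ has three labels in $9\Z_3$. By \eqref{omega} they are $0$ and $\pm9$, contrary to \eqref{nine}. Hence $L=\HH$.

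\smallskip
\emph{Case 2: there is no such coordinate.} If $G$ has no $4$-face, then it is the hexagonal lattice by Euler's formula, and $|L|=3$. Otherwise, normalize the labels of a $4$-face to $Q=\{-1,0,1,\infty\}$, which fills $\PP^1(\mathbb F_3)$. Apply the Claim to the residue classes modulo $3$, using the coordinate $1/x$ for the class of $\infty$. It shows that \eqref{five} also holds for $p=3$.

So any further label $x$ is opposite to a point of $Q$. If that point is $0$, then $x\pm1$ are units of $\Z[\frac12]$, so $x=\pm3$. In general $x\in\{\pm2,\pm3,\pm\frac12,\pm\frac13\}$, which is the orbit of $3$ under the symmetries of $Q$. If $|L|\le5$, it follows that $L\subseteq\HH$ after a symmetry.

If $|L|\ge6$, we may assume that $2\in L$. It is opposite to $-1$, so every other label differs from $2$ modulo all odd primes. This leaves only $-2$ and $3$ as further labels. They cannot both occur, since they are congruent modulo $5$ and are opposite to $1$ and $0$, respectively. So, after a translation, $L=\EE_6$, where $-1\equiv2\pmod3$. This contradicts Lemma \ref{exclude}, and completes the proof. \qed

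\section{Further applications}

We first return to tiling numbers. Give every face of a lattice the number $1$, and apply any finite sequence of urban renewals, splitting and contracting vertices as needed. When a $4$-face with number $x$ is renewed, give it the number
\[x'=(x_1x_3+x_2x_4)/x,\]
where $x_1,\dots,x_4$ are the numbers of the adjacent faces in cyclic order. Call the results the \emph{renewal numbers} of the lattice. They are positive integers by the Laurent phenomenon \cite{FZ}. On the square lattice they include the tiling numbers of the Aztec diamonds \cite{Speyer}, and on the dragon lattice those of the dragon regions \cite{LM}.

\begin{thm}
There is a finite set of primes that contains every prime factor of every renewal number of every gas-free minimal lattice. For a gas-free isoradial lattice, every renewal number has the form $2^a3^b$.
\end{thm}

\begin{proof}
Give an edge between faces numbered $x$ and $y$ the weight $1/(xy)$. At the start, these weights are gauge equivalent to the weights $\lambda_e$. Urban renewal preserves the form of both weightings up to gauge. For the first see \cite{Speyer}; for the second this is Ptolemy's relation (see \cite{Fock,BCT2}). So at a $4$-face with labels $a,b,c,d$, suitably ordered,
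\[\frac{x_1x_3}{x_2x_4}=\frac{\lambda(a,b)\lambda(c,d)}{\lambda(b,c)\lambda(d,a)},
\qquad\text{and hence}\qquad
x'=\frac{x_2x_4}{x}\cdot\frac{\lambda(a,c)\lambda(b,d)}{\lambda(b,c)\lambda(d,a)}.\]
Thus all renewal numbers lie in the group generated by the absolute values of the cross-ratios of $L$. Now apply Theorem \ref{main}, noting that the cross-ratios of $\HH$ involve only $2$ and $3$.
\end{proof}

We conclude by showing that part (b) of Theorem \ref{main} does not extend to all minimal lattices.

\begin{thm}
There is a gas-free minimal lattice with eight directions.
\end{thm}

\begin{proof}
We use the labels $\EE_8$. A bar denotes the mirror image under $x\mapsto-x$. The $14$ black vertices are
\begin{gather*}
A=(-2,0,1,2,\infty),\qquad B=(-2,0,2,4,\infty),\\
C=(0,1,\infty),\quad D=(0,4,\infty),\quad E=(0,2,\infty),\quad F=(-2,1,4),
\end{gather*}
their six mirror images, and the symmetric vertices $P=(-1,1,\infty)$ and $Q=(-4,0,4)$. The $14$ white vertices are the nine below and the mirror images of the five on the right. Each is followed by its neighbours across its successive arcs, beginning with the arc between its first two labels.
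\[\begin{array}{ll@{\qquad\quad}ll}
(-2,-1,0,1,2,\infty):&\bar A,\bar C,C,A,E,\bar E&(0,1,4,\infty):&A,F,B,E\\
(-4,-2,0,2,4,\infty):&\bar B,\bar E,E,B,D,\bar D&(0,2,\infty):&B,\bar A,D\\
(-1,1,\infty):&P,C,\bar C&(0,2,\infty):&\bar B,A,C\\
(-4,0,4):&\bar D,D,Q&(-4,0,2):&Q,\bar A,\bar F\\
&&(-1,2,\infty):&\bar F,\bar B,P
\end{array}\]
Every arc of every black vertex is used exactly once, so there are $50$ edges. Order the edges at each vertex by their arcs. Tracing the faces gives the following list.
\begin{itemize}
\item Seventeen $4$-faces: $(-1,0,1,\infty)$, $(-4,0,4,\infty)$ and three copies of $(-2,0,2,\infty)$; and, each with its mirror image, $(-2,0,1,4)$, $(-2,1,4,\infty)$, two copies of $(0,1,2,\infty)$ and two copies of $(0,2,4,\infty)$.
\item Four $6$-faces: $(\infty,-1,1,\infty,0,2)$, $(\infty,0,4,-4,0,2)$ and their mirror images.
\item One $8$-face: $(\infty,-1,2,-4,0,4,-2,1)$.
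\end{itemize}
Since $28-50+22=0$, the surface is a torus. Let $G$ be the lift of the graph to the plane.

The arcs tile the circle at each vertex. As in Section 3, they therefore wind $k-1$ times around each $2k$-face. This is a minimal immersion in the sense of \cite{BCT1}. By \cite[Theorem 23 and Corollary 29]{BCT1}, $G$ is minimal, the labels respect the cyclic order of the directions, and zigzags with the same label are parallel. Any two cyclically adjacent labels form an edge at one of the two white vertices of degree $6$. So $G$ has exactly eight directions.

The alternating product of the $\lambda_e$ is $1$ on every face in the list. For instance, on the $8$-face it is $(3\cdot4\cdot6)/(6\cdot4\cdot3)$. So the weights $1$ are gauge equivalent to critical weights. The discrete exponential functions then parametrize the spectral curve rationally \cite{Ken,KO}, and $G$ is gas-free.
\end{proof}

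The largest number of directions of a gas-free minimal lattice therefore lies between $8$ and $24$. We have not determined it.

\end{document}
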